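\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\begin{center}
{\Large\bf Eternally Stable Cyclic Universes with Quintom Matter in Loop Quantum Cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that cyclic universes with two Quintom scalars in effective Loop Quantum Cosmology can be nonlinearly stable for all time. Every periodic expansion history whose dark sector crosses $w=-1$ away from a turning point, with any amount of dust and radiation, is an exact solution of a two-field model in which it is orbitally stable against homogeneous perturbations, including shear. We then turn to the two examples of Xiong, Qiu, Cai and Zhang. Their exact double-field solution is unstable. With radiation added, however, their potential gives eternal cycles on an open set of parameters, for a fraction of the initial data that tends to one in an adiabatic limit.
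\end{abstract}

\section{Introduction}

Quintom matter \cite{FWZ} is matter whose equation of state passes through $w=-1$. Its basic realization uses one canonical and one phantom scalar. The preference of the DESI data for such a crossing \cite{DESI} has renewed interest in these models and in their nonsingular cosmologies; see \cite{reviews} for recent reviews.

In Loop Quantum Cosmology (LQC) the Hubble rate vanishes at a critical density $\rho_c$ \cite{LQC}. Xiong, Qiu, Cai and Zhang \cite{XQCZ} observed that Quintom matter can reach this density both in contraction and in expansion, so that a flat universe can cycle. They gave a two-fluid example and an exact solution with two scalars. The fluid example is integrable, because the density is a function of the scale factor. The scalar solution needs three relations among the four parameters of the potential, special initial data, and the absence of other matter. A related solution in Einstein gravity \cite{XCQPZ} is tuned in the same way. The tuning matters: scalar fields usually have different pressures in expansion and in contraction, and this hysteresis changes the size of successive cycles \cite{hyst}.

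We show that the cycles can nevertheless persist forever without such tuning. Theorem~1 realizes an arbitrary periodic Quintom history as a stable solution, so that an open set of initial data follows it for all time. The model has a shift symmetry, and its kinetic term is the usual one except in an arbitrarily short part of each cycle. Theorem~2 keeps the Lagrangian of \cite{XQCZ} and shows that, with radiation and in an adiabatic regime, most initial data cycle forever.

Section 2 sets up the equations, proves the general theorem, and treats the fluid and double-field examples. Section 3 compares the results with earlier work and states their limits.

\section{Stable Cyclic Universes with Quintom Matter}

\subsection{Effective loop quantum cosmology}

We use units with $\rho_c=1$ and $8\pi G=4/3$. Let $v=a^3$, and let $\theta$ (mod $\pi$) be the holonomy angle, with $\{\theta,v\}=1$. The effective constraint of the flat model \cite{LQC} is
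\begin{equation}\label{H}
\mathcal H=-v\sin^2\theta+v\rho_m(v)+\mathcal H_Q=0,\qquad
\rho_m=C_d\,v^{-1}+C_r\,v^{-4/3}.
\end{equation}
Here $\mathcal H_Q$ is the Hamiltonian of the scalars, and $C_d,C_r\ge0$ describe dust and radiation. In terms of the total density and pressure,
\begin{equation}\label{eom}
\rho=\sin^2\theta,\qquad 3H=\dot v/v=\sin2\theta,\qquad \dot\theta=-(\rho+P).
\end{equation}
These give the modified Friedmann equation $H^2=\frac49\rho(1-\rho)$.

We call a solution \emph{eternally cyclic} if it exists for all real $t$, $v$ stays in a compact subset of $(0,\infty)$, and $H$ changes sign infinitely often in both time directions.

We use two results of Kolmogorov--Arnold--Moser (KAM) theory.

\medskip\noindent\textbf{(M)} \cite{Moser}. Suppose a smooth area-preserving map has an elliptic fixed point, with multipliers that are not roots of unity of order at most four and with nonzero first Birkhoff (twist) coefficient. Then every disc around the point contains a smaller one with the following property. The map, and every area-preserving map sufficiently $C^\infty$-close to it, has an invariant closed curve in the larger disc that encloses the smaller one.

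\medskip\noindent\textbf{(BC)} Let $h_0(p)+f(p,q)$ be real analytic on a complex neighbourhood of fixed width of $D\times\mathbb T^n$, where $n\ge2$ and the diameter of $D\subset\mathbb R^n$ has a fixed bound. There is an exponent $b=b(n)$ such that the following holds for all large $\Lambda$. Suppose $\|h_0''\|\le\Lambda$ and $|f|\le\Lambda^{-b}$ on the neighbourhood, and $|\det h_0''|\ge1/\Lambda$ on $D$. Then, outside a set of measure at most $1/\Lambda$, every point of $D\times\mathbb T^n$ lies on an invariant quasi-periodic torus. Each torus is a graph over $\mathbb T^n$ within $1/\Lambda$ of a set $p=\mathrm{const}$.

\medskip
Statement (BC) follows from Theorem~1 of Biasco and Chierchia \cite{BC}, whose thresholds and constants are bounded by powers of $\|h_0''\|$ and $\inf|\det h_0''|$.

\subsection{The general picture: every Quintom history can be made stable}

A \emph{periodic history} is a smooth periodic pair $\bar z(t)=(\bar\theta(t),\bar v(t))$ with $\bar v>0$ and $\dot{\bar v}=\bar v\sin2\bar\theta$. Given $C_d$ and $C_r$, Eq.~\eqref{eom} fixes the kinetic energy that the scalars must supply:
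\begin{equation}\label{X}
X(t)=\tfrac12(\rho_Q+P_Q)=\tfrac12\big[-\dot{\bar\theta}+\bar v\rho_m'(\bar v)\big].
\end{equation}
We call $\bar z$ a \emph{Quintom history} if there is an instant, say $t=0$, at which $H\neq0$ and the scalars cross $w=-1$. That is, $X$ is nonzero and has opposite signs immediately before and after $t=0$.

Use the null combinations $u=(\phi+\psi)/\sqrt2$ and $y=(\phi-\psi)/\sqrt2$, so that the usual Quintom kinetic term is $\partial u\cdot\partial y$. With signature $(+,-,-,-)$, consider
\begin{equation}\label{L}
\mathcal L=\partial u\cdot\partial y-\frac{c(u)}{2\,[1-2c(u)k(u)]}\,\big(\partial y-k(u)\,\partial u\big)^2-V(u),\qquad ck\le0 .
\end{equation}
The Hamiltonian is
\begin{equation}\label{HQ}
\mathcal H_Q=\frac1v\Big[p_up_y+\frac c2\,(p_u-kp_y)^2\Big]+vV .
\end{equation}
The inverse field metric has determinant $2ck-1\le-1$. Thus the model is regular, with one normal and one phantom direction everywhere. The momentum $p_y$ is conserved.

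\begin{theorem}
For every Quintom history there are smooth functions $V,k,c$ with a common period $U$ and with $ck\le0$, for which the model \eqref{L} has the following properties.
\begin{enumerate}
\item[(i)] The history is an exact solution, with $p_y=1$ and $\dot u=1/\bar v$. We write it as $\bar z(u)$.
\item[(ii)] For every $\Delta>0$ there is a $\delta>0$ with this property. Each solution whose initial data and constants $C_d,C_r$ are within $\delta$ of those in (i) exists for all time, and $z=(\theta,v)$ obeys
\begin{equation}\label{stab}
|z(t)-\bar z(u(t))|+|v\dot u-1|<\Delta\qquad\text{for all }t\in\mathbb R .
\end{equation}
\item[(iii)] For a suitable $\delta$, the bound \eqref{stab} survives every perturbation of $\mathcal H$ that is sufficiently small in $C^\infty$ near the solution, is independent of $y$, and keeps the periods in $u$ and $\theta$. It also survives sufficiently small Bianchi~I shear.
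\end{enumerate}
The function $c$ can be supported in any given neighbourhood of the crossing point modulo $U$.
\end{theorem}

The Hubble rate of the history has zero mean and is not identically zero. Hence, for small $\Delta$, all solutions obeying \eqref{stab} are eternally cyclic.

\begin{proof}
The history fixes $V$ and $k$. We then build $c$ from at most three narrow bumps, which leave the solution unchanged but alter the motion near it.

\step{Step 1: reconstruction.} Put $u(t)=\int_0^t dt'/\bar v$, and let $U$ be its increase over one period. Define the $U$-periodic functions
\[
k=\bar v^2X,\qquad V=\sin^2\bar\theta-\rho_m(\bar v)-X .
\]
For $p_y=1$ and $n=p_u-k$, the constraint reads
\[
n+\tfrac12cn^2=g(u,z),\qquad g=v^2\big[\sin^2\theta-\rho_m(v)-V(u)\big]-k(u).
\]
On the branch $n=g+O(g^2)$ we have $v\dot u=\sqrt{1+2cg}$, so $u$ can serve as time near $g=0$. The motion of $z$ is then generated by $-p_u$, or equivalently by
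\begin{equation}\label{G}
\mathcal G=-n=-g+\tfrac12cg^2-\tfrac12c^2g^3+\tfrac58c^3g^4+O(g^5).
\end{equation}
Along the history $g=0$. Moreover, by \eqref{X},
\[
\frac{d\bar v}{du}=\bar v^2\sin2\bar\theta=g_\theta,\qquad
\frac{d\bar\theta}{du}=-2\bar vX+\bar v^2\rho_m'=-g_v .
\]
These are Hamilton's equations for $\mathcal G$ at $g=0$. So (i) holds for every periodic $c$, and the history is a fixed point of the area-preserving return map $u\to u+U$.

\step{Step 2: making the fixed point elliptic.} Let $\zeta=z-\bar z(u)$, and let $d_u=g_z(u,\bar z(u))$, a row vector. The quadratic part of \eqref{G} is
\[
-\tfrac12g_{zz}[\zeta,\zeta]+\tfrac12c\,(d_u\zeta)^2 .
\]
Let $\Phi_u$ be the fundamental matrix for $c=0$, with $\Phi_0=1$. Set
\[
\mathsf M=\Phi_U,\qquad L_u=d_u\Phi_u,\qquad e_u=\mathsf JL_u^{T},
\]
where $\mathsf J$ is the standard symplectic matrix. Then $L_ue_{u'}=-L_{u'}e_u$. Also $e_0\ne0$, because $g_\theta=3\bar v^2H\neq0$ at $u=0$.

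Take for $c$ a bump of one sign and of integral $s$, and let it concentrate at $u\in(0,U)$. Since $(e_uL_u)^2=0$, the monodromy tends to
\begin{equation}\label{kick}
\mathsf M\exp(s\,e_uL_u)=\mathsf M(1+s\,e_uL_u).
\end{equation}
A narrow bump respects $ck\le0$ whenever $sk(u)<0$.

We claim that $L_ue_0\ne0$ for some arbitrarily small $u>0$. Otherwise the nonzero solution $\zeta=\Phi_ue_0$ satisfies $d_u\zeta=0$ on an interval $(0,u_*)$, on which we may assume $H\ne0$. For $c=0$, every orbit obeys $dg/du=\partial_ug=-v^2V'-k'$. Evaluating this on the history, and then linearizing it, gives
\[
k'=-\bar v^2V',\qquad \frac{d}{du}(d_u\zeta)=-2\bar vV'\zeta^v .
\]
By the crossing assumption, $k$ is not constant on $(0,u_*)$. So $V'\ne0$ at some point of that interval, and there $\zeta^v=0$. Then $d_u\zeta=g_\theta\zeta^\theta=0$ forces $\zeta=0$, a contradiction.

Next we arrange that the monodromy $\mathsf M'$ satisfies $L_0\mathsf M'e_0\neq0$. If $\mathsf M$ already does, nothing is needed. Otherwise $\mathsf Me_0=\nu e_0$ for some $\nu\ne0$, and $L_0\mathsf M=\nu^{-1}L_0$ because $\det \mathsf M=1$. Hence
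\[
L_0\mathsf M(1+s\,e_uL_u)e_0=-s\nu^{-1}(L_ue_0)^2 .
\]
A sufficiently narrow bump of the allowed sign, at a point given by the claim, therefore does the job. Fix this bump.

Now add a bump of integral $s$ at a point $u_1$ closer to $0$. By \eqref{kick}, as it concentrates the trace tends to
\[
\operatorname{tr}\mathsf M'+s\,q(u_1),\qquad q(u)=d_u\,\mathsf M'(u)\,\mathsf Jd_u^{T},
\]
where $\mathsf M'(u)$ is the monodromy based at $u$. The function $q$ is continuous and $q(0)=L_0\mathsf M'e_0\ne0$. So $q$ has the same sign on both sides of $0$, while $k$ has opposite signs. Choosing the side of $u_1$ makes either sign of $s$ available, and $|s|$ is unrestricted. We can therefore make the limiting trace equal to $1/2$. Fix a bump narrow enough that the trace lies in $(0,1)$. The fixed point is now elliptic, with no resonance of order at most four.

\step{Step 3: making the twist nonzero.} Choose $u_2$ near $0$, outside the previous supports, with $k(u_2)\ne0$. Add to $c$ the bump
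\[
c_r(u)=s\,r^{-1/3}\chi\big((u-u_2)/r\big),\qquad sk(u_2)<0,
\]
where $\chi\ge0$ is smooth, is supported in $[0,1]$, and has $\int\chi^3=1$. As $r\to0$,
\[
\int|c_r|\to0,\qquad\int c_r^2\to0,\qquad\int c_r^3=s^3 .
\]
The 3-jet of the return map is determined by the terms of \eqref{G} of degree at most four in $\zeta$. In these terms $c^3$ occurs only in $\frac58c^3(d_u\zeta)^4$, which enters the third variational equation as a source. All other changes of the coefficients tend to zero in $L^1$. So the 3-jet of the return map based at $u_2$ converges to that of the old map composed with the time-one flow of $\frac58s^3(d_{u_2}\zeta)^4$.

Take symplectic polar coordinates $(\iota,\gamma)$ in which the linear return map is a rotation. Then $d_{u_2}\zeta=a_0\sqrt{2\iota}\cos(\gamma-\gamma_0)$ with $a_0\ne0$. The average of the quartic over $\gamma$ is $\frac{15}{16}s^3a_0^4\iota^2$. It shifts the twist coefficient by $\frac{15}{8}s^3a_0^4$, so the limiting twist vanishes for at most one $s$. Choose another $s$, and then $r$ small. The twist is continuous in the 3-jet away from the low resonances, so the hypotheses of (M) hold.

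\step{Step 4: stability.} The quantities $p_y,C_d,C_r$ are constant in time. Changing them slightly, or perturbing $\mathcal H$ as in (iii), gives a nearby area-preserving return map, since the constraint can still be solved for $p_u$. By (M), all forward and backward iterates of nearby data stay inside a small invariant curve. Continuous dependence over one period gives \eqref{stab}. In particular $\dot u$ is bounded above and away from zero, and $\dot y$ is bounded, so the solution is global.

In effective Bianchi I LQC \cite{AWE}, $\sin^2\theta$ is replaced by $\frac13\sum_{i<j}\sin\theta_i\sin\theta_j$. For matter with isotropic stress the quantities $v(\theta_i-\theta_j)$ are conserved. Thus $\theta_i=\theta+q_i/v$, where the $q_i$ are constants with zero sum and $\{\theta,v\}=1$. Small $q_i$ give a perturbation of the kind just treated.
\end{proof}

Stability cannot be improved to attraction here, because the return map preserves area.

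\subsection{Example I: fluid histories in LQC}

Let $\rho(v)$ be smooth, with $0<\rho<1$ on $(v_-,v_+)$, $\rho(v_\pm)=1$ and $\rho'(v_\pm)\ne0$. The closed curve $\sin^2\theta=\rho(v)$ is invariant under
\[
\dot v=v\sin2\theta,\qquad\dot\theta=v\rho'(v),
\]
and contains no equilibrium. It is therefore a periodic history, with bounce and turnaround both at $\rho_c$. Its kinetic energy is $X=-\frac12v(\rho-\rho_m)'$. Theorem~1 applies as soon as $(\rho-\rho_m)'$ changes sign at an isolated interior zero.

This covers the two-fluid law $\rho=\rho_1v^{-1-w_1}+\rho_2v^{-1-w_2}$ of \cite{XQCZ}, with $w_1>-1>w_2$, $\min\rho<1$ and $\rho_m=0$.

It also covers histories with long radiation and matter eras, which \cite{XQCZ} left out. Take the observed $C_d$ and $C_r$. On a finite range of redshifts, take any smooth dark energy law with a crossing, such as $w=w_0+w_a(1-a)$. Continue the dark energy density smoothly so that the total density reaches $\rho_c$ transversally at both ends. The resulting history, however large $a_{\max}/a_{\min}$ may be, is an exact and stable cycle of a model \eqref{L}.

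\subsection{Example II: the double-field model in LQC}

The model of \cite{XQCZ} is
\begin{equation}\label{model}
\mathcal H_Q=\frac{p_\phi^2-p_\psi^2}{2v}+vV,\qquad
V=V_0[1+\cos(\lambda\phi\psi)]+\tfrac12m_1^2\phi^2-\tfrac12m_2^2\psi^2 .
\end{equation}
In our units its exact solution has $m_1=m_2=m$, $\lambda=2m$, $V_0=\frac12$ and $\rho_m=0$. It reads
\begin{equation}\label{exact}
\phi=A\sin mt,\qquad\psi=A\cos mt,\qquad\theta=\tfrac\pi2-m\phi\psi .
\end{equation}
The density stays positive exactly when $mA^2<\pi$. In that range \eqref{exact} is a Quintom history, so Theorem~1 realizes it stably. The original realization is not stable.

\begin{proposition}
For $0<mA^2<\pi$, the solution \eqref{exact} of the model \eqref{model} is orbitally unstable.
\end{proposition}

\begin{proof}
Put $W=m\phi\psi$ and
\[
\xi_0=\theta-\tfrac\pi2+W,\qquad\xi_1=v(\dot\phi-m\psi),\qquad\xi_2=-v(\dot\psi+m\phi).
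\]
Let $S_1=\phi\xi_1+\psi\xi_2$, $S_2=\psi\xi_1-\phi\xi_2$ and $\Xi=\xi_1^2-\xi_2^2$. The constraint and the field equations give
\begin{gather*}
\cos^2(W-\xi_0)-\cos^2W=mS_2/v+\Xi/(2v^2),\\
\dot v=v\sin(2W-2\xi_0),\qquad \dot\xi_0=-mS_2/v-\Xi/v^2,\\
\dot S_1=2vW[\sin2W-\sin(2W-2\xi_0)]+\Xi/v .
\end{gather*}
Replace each $\xi_j$ by $\ep\xi_j$ and solve the constraint for $S_2$. This gives a flow in $(\phi,\psi,v,\xi_0,S_1)$ that is smooth in $\ep$.

At $\ep=0$ the pair $(\phi,\psi)$ rotates uniformly, and
\[
mS_2=v\xi_0\sin2W,\qquad \dot v=v\sin2W,\qquad \tfrac{d}{dt}(v\xi_0)=0,\qquad \dot S_1=4v\xi_0W\cos2W .
\]
Odd functions of $W$ have zero mean, so every orbit has period $2\pi/m$. The time-$2\pi/m$ map is therefore $\mathrm{id}+\ep\mathcal Y+O(\ep^2)$ for a smooth vector field $\mathcal Y$.

We have $\frac{d}{dt}(\phi^2+\psi^2)=2\ep(\phi\xi_1-\psi\xi_2)/v$. At the point $\phi=0$, $\psi=A$, $\xi_0=0$, $S_1=1$, integration by parts gives
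\[
\mathcal Y(\phi^2+\psi^2)=-2\oint\frac{\cos2mt}{v}\,dt
=-\frac1m\oint\frac{\sin(2mt)\,\sin(mA^2\sin2mt)}{v}\,dt<0 .
\]
For small fixed $s>0$, the $\lfloor s/\ep\rfloor$-th iterate converges to the time-$s$ flow of $\mathcal Y$. So a perturbation of size $O(\ep)$ changes the amplitude by an amount that does not tend to zero with $\ep$.
\end{proof}

We now drop all three parameter relations and add radiation. Write
\begin{equation}\label{scale}
2V_0=1+\sigma^2,\quad m_j=\frac{\sigma\mu_j}{\ep},\quad\lambda=\frac{\sigma\ell}{\ep},\quad
C_d=\sigma^2M,\quad C_r=\sigma^2R,
\end{equation}
with $\mu_j>0$, $\ell\in\mathbb R$, $M\ge0$ and $R>0$ fixed. The small parameter $\ep$ measures the ratio of the periods of the fields to the period of the cycle. We treat two regimes.
\begin{enumerate}
\item[(a)] $\sigma=\ep$. The masses and the coupling are fixed, and $V_0$ is slightly above the value in \cite{XQCZ}.
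\item[(b)] $\sigma>0$ is fixed. Then $V_0>\frac12$ is arbitrary, and the fields are heavy.
\end{enumerate}
Let $\sigma_0=0$ in (a) and $\sigma_0=\sigma$ in (b). Introduce
\begin{equation}\label{aa}
\theta=\frac\pi2+\sigma\vartheta,\qquad
\phi=\ep\sqrt{\frac{2I_1}{\mu_1v}}\sin\alpha_1,\qquad p_\phi=\sigma\sqrt{2\mu_1vI_1}\cos\alpha_1,
\end{equation}
and likewise $(I_2,\alpha_2)$ for $(\psi,p_\psi)$. Define
\begin{equation}\label{h}
h(\vartheta,v)=v\Big[1+\frac{\sin^2\sigma_0\vartheta}{\sigma_0^2}\Big]+M+Rv^{-1/3},
\end{equation}
where the bracket means $1+\vartheta^2$ if $\sigma_0=0$. In (b), $\vartheta$ is taken modulo $\pi/\sigma$. The function $h$ is proper, so the components of its regular level sets are closed curves.

The constraint is solved by $\mu_2I_2=\mu_1I_1+h+O(\ep^2)$. Initial data are thus labelled by $(\vartheta,v,I_1,\alpha_1,\alpha_2)$ with $v,I_1>0$. We use Lebesgue measure in these coordinates.

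\begin{theorem}
There is a fixed finite set $\mathcal R$ of rational numbers for which the following holds. Suppose $\mu_1/\mu_2\notin\mathcal R$. In regime (a) suppose also that $\mu_1^2+\mu_2^2\ne2\ell^2$. Let $\mathcal C$ be any compact set of initial data, and let $\Delta>0$. Then, for all sufficiently small $\ep$, all data in $\mathcal C$ outside a set of measure less than $\Delta$ give eternally cyclic solutions. For all time, $(\vartheta,v)$ circulates within distance $\Delta$ of its initial level curve of $h$.

If instead $m_1=\lambda=0$, put $p_\phi=\sigma p$ and add $p^2/2v$ to $h$. The conclusion then holds, with no exceptional set, on every compact set of data $(\vartheta,v,p,\alpha_2)$ that avoids the critical levels of $h$.
\end{theorem}

\begin{proof}
\step{Step 1: slow and fast variables.} Put
\[
B=\frac12\sum_jI_j\sin2\alpha_j,\qquad x=\vartheta+\frac{\ep B}{v},\qquad
Y=\frac{2\ell}{v}\sqrt{\frac{I_1I_2}{\mu_1\mu_2}}\,\sin\alpha_1\sin\alpha_2 .
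\]
Up to an exact form, $v\,d\theta+p_\phi d\phi+p_\psi d\psi=\sigma(v\,dx+\ep\,I\cdot d\alpha)$. We use the time $\tau=\sigma t$ and the bracket $\{\,,\}_{x,v}+\ep^{-1}\{\,,\}_{\alpha,I}$. With $\omega=(\mu_1,-\mu_2)$, the Hamiltonian $\mathcal K=\mathcal H/\sigma^2$ is
\[
\mathcal K=\omega\cdot I+v\Big[1+\frac{\sin^2\big(\sigma(x-\ep B/v)\big)}{\sigma^2}\Big]+M+Rv^{-1/3}
-vV_0\,\frac{1-\cos(\sigma\ep Y)}{\sigma^2}.
\]
In both regimes it is analytic in $\ep$, so $\mathcal K=\omega\cdot I+h(x,v)+\sum_{n\ge1}\ep^nK_n$. Each $K_n$ is a trigonometric polynomial in $\alpha$ of degree at most $2n$. The first two are
\[
K_1=-\frac{h_xB}{v},\qquad
K_2=\frac{\cos2\sigma_0x}{v}\,B^2-\frac{1+\sigma_0^2}{4}\,vY^2+(\text{a function of }x,v).
\]

\step{Step 2: normal form.} Fix an integer $N\ge3$, to be chosen in Step 5. Let $\mathcal R$ consist of the fractions whose numerator and denominator lie between $1$ and $2N$. We work over a compact annulus of regular level curves of $h$ and a compact set of $I$.

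For $n=1,\dots,N-1$ in turn, apply the time-one flow of $\ep^{n+1}\chi_n$, where $\omega\cdot\partial_\alpha\chi_n$ is the $\alpha$-dependent part of the current term of order $n$. This removes that part. A bracket with $\ep^{n+1}\chi_n$ raises the order by at least $n$ and the degree by at most $2n$. So the bound on degrees persists, and no divisor vanishes.

Both $K_1$ and $\chi_1$ are linear in $I$. Hence so are the corrections $\{h,\chi_1\}_{x,v}$ and $\frac12\{K_1,\chi_1\}_{\alpha,I}$ at order $\ep^2$. The averaged term of order $\ep$ is zero, and that of order $\ep^2$ is
\begin{equation}\label{K2}
\bar K_2=\frac{\cos2\sigma_0x}{8v}(I_1^2+I_2^2)-\frac{(1+\sigma_0^2)\ell^2}{4\mu_1\mu_2v}\,I_1I_2+(\text{terms affine in }I).
\end{equation}

Let $(J,\beta)$ be action-angle variables for $h$. Then $h'(J)=2\pi/T$, where $T(E)$ is the period on the curve $h=E$. Remove the dependence on $\beta$ in the same way, using generators $\ep^n\tilde\chi_n(I,J,\beta)$ for $2\le n<N$. The only divisor is $h'(J)\neq0$, and $\alpha$ is shifted by $O(\ep^{n-1})$. We obtain
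\begin{equation}\label{nf}
\mathcal K=\omega\cdot I+h(J)+\ep^2Z(I,J,\ep)+O(\ep^N),
\end{equation}
where $Z(I,J,0)$ is the time average of $\bar K_2$ over the level curve. There are finitely many flows, each analytic and $O(\ep)$-close to the identity. The estimates therefore hold on a complex neighbourhood whose width does not depend on $\ep$.

\step{Step 3: the twist.} Solve $\mathcal K=0$ for $J$. With $E=-\omega\cdot I$ and $j$ the inverse function of $h(J)$, this gives $J=\mathcal J(I,\ep)+O(\ep^N)$, where
\[
\mathcal J=j(E)-\ep^2\,\frac{T(E)}{2\pi}\,Z(I,j(E),0)+O(\ep^3).
\]
Use linear coordinates $(E,s)$ on the $I$-plane with $\partial_s=\mu_2\partial_{I_1}+\mu_1\partial_{I_2}$. By \eqref{K2},
\[
\mathcal J_{EE}=\frac{T'}{2\pi}+O(\ep^2),\qquad \mathcal J_{Es}=O(\ep^2),\qquad
\mathcal J_{ss}=-\frac{\ep^2Q}{8\pi}+O(\ep^3),
\]
where
\begin{equation}\label{Q}
Q(E)=\oint_{h=E}\big[(\mu_1^2+\mu_2^2)\cos2\sigma_0x-2(1+\sigma_0^2)\ell^2\big]\frac{d\tau}{v}.
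\end{equation}
The Hessian determinant of $\mathcal J$ in these coordinates is thus $-\ep^2T'Q/(16\pi^2)+O(\ep^3)$.

\step{Step 4: the zeros of $T'Q$ are isolated.} Both factors are analytic on each family of regular curves, so it suffices to show that neither vanishes identically.

In regime (a) there is one family, and $Q=(\mu_1^2+\mu_2^2-2\ell^2)\oint d\tau/v\ne0$. The variable $r=\sqrt v$ satisfies
\[
r''=-r+\tfrac13Rr^{-5/3},\qquad T=2\int_{r_-}^{r_+}\frac{dr}{\sqrt{E-M-r^2-Rr^{-2/3}}}\,,
\]
where $r_\pm$ are the turning points. Small oscillations have squared frequency $8/3$. As $E\to\infty$, rescaling $r$ by $\sqrt E$ gives $T\to\pi$; concavity of the radicand controls the endpoints uniformly. The limiting squared frequency is $4$, so $T$ is not constant.

In regime (b) the only critical points of $h$ are a minimum at $x=0$ and a saddle at $\sigma x=\pi/2$. There is one family of contractible curves, and there are two families that wind around the cylinder. All three approach the saddle, where the integrand of \eqref{Q} is negative. So along each of them $T\to\infty$ and $Q\to-\infty$.

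The critical levels and the zeros of $T'Q$ therefore form a closed null set of data. Apart from measure $\Delta/2$, the set $\mathcal C$ is covered by finitely many compact regions as in Step 2 on which $T'Q\ne0$.

\step{Step 5: invariant tori.} On such a region take $\beta$ as time. The canonical pairs $(\alpha,I)$ evolve with Hamiltonian $-J/\ep$. Introduce $\mathcal A$ conjugate to $\beta$, and put
\[
F=\mathcal A-J/\ep,\qquad F_0=\mathcal A-\mathcal J/\ep .
\]
Restrict to $\mathcal A\in[C/\ep,\,C/\ep+1]$, with $C$ so large that $F,F_0\ge1$. The flow of $F^2/2$ then projects to our flow, up to a constant rescaling of time on each orbit.

We have $F^2/2=F_0^2/2+O(\ep^{N-2})$. The Hessian of $F_0^2/2$ in $(I,\mathcal A)$ is $O(\ep^{-2})$. Its determinant is $F_0^2\,\ep^{-2}\det\mathcal J_{II}$, which is bounded away from zero by Step 3. So (BC) applies with $\Lambda=\ep^{-3}$ once $N\ge3b(3)+3$. This fixes $N$ and $\mathcal R$.

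Project along $\mathcal A$. Outside measure $\ep^3$, the points $(I,\alpha,\beta)$ lie on invariant graphs on which $I$ is constant up to $\ep^3$. The map from the original data to $(I,\alpha,\beta)$ has Jacobian bounded away from zero, so the exceptional data have measure $O(\ep^3)$.

On each graph $d\beta/d\tau=2\pi/T+O(\ep^2)$. Undoing Steps 1 and 2, we see that $(\vartheta,v)$ circulates forever within $O(\ep)$ of one level curve. Since $3H=-\sin2\sigma\vartheta$ takes both signs on that curve, the solution is eternally cyclic.

\step{Step 6: the case $m_1=\lambda=0$.} Now $p$ is conserved and only the oscillator $(I_2,\alpha_2)$ remains. There are no resonances, and $\mathcal J''=\mu_2^2T'/2\pi+O(\ep^2)$.

The period is again not constant. In (b) the argument is unchanged. In (a) the force gains the term $\frac12p^2r^{-3}$. The squared frequency at the equilibrium $r_0$ is $4-\frac49Rr_0^{-8/3}<4$, while still $T\to\pi$.

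Given $p$ and a regular level $E$, choose nearby levels $E_-<E<E_+$ with $T'(E_\pm)\ne0$. Step 5, with $n=2$, gives invariant graphs $I_2(\alpha_2,\beta)$ near both levels, uniformly for nearby $p$. The reduced constraint surface is three-dimensional, so these graphs trap every orbit between them. Finitely many such regions cover the compact set of data.
\end{proof}

On a contractible level curve we have $|\sigma\vartheta|<\pi/2$. Then $\rho>0$, and every bounce and turnaround occurs at $\rho=\rho_c$. Also $\dot\theta=-(\rho+P)$ takes both signs, so $w$ crosses $-1$ in every cycle. This is the scenario proposed in \cite{XQCZ}. In regime (a) all level curves are of this kind, and $a_{\max}/a_{\min}\to\infty$ as $E\to\infty$. On the winding curves of regime (b), each cycle has turning points both at $\rho=\rho_c$ and at $\rho=0$.

The estimates in the proof are locally uniform in $\mu_j,\ell,M,R$, and in $\sigma$ in regime (b). Eternal cycles thus occur on an open set of parameters $(V_0,m_1,m_2,\lambda)$.

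\section{Discussion and Conclusion}

The tuned scalar cycle of \cite{XQCZ} is unstable, but the scenario behind it is robust. Any Quintom history can be followed forever by an open set of solutions. With radiation, the original potential gives eternal cycles for most adiabatic initial data. We end with three remarks.

1) \emph{Earlier work.} Open sets of cyclic solutions were known in integrable or planar settings. These include barotropic fluids \cite{XQCZ,phantom}, special solvable potentials \cite{Bars} and reversible centres \cite{PS}. Graham et al.\ \cite{Graham} proposed KAM theory as a route to eternal stability of oscillating universes, and KAM tori were seen numerically in closed braneworld models \cite{Maier}. Two-field reconstruction of a given history is well known \cite{ACKR}, and linear stability conditions for reconstructed solutions were studied in \cite{Nojiri}. Quintom models with a kinetic coupling appear in \cite{chiral}, and mechanical ghosts with bounded motion in \cite{DMV}. To our knowledge, nonlinear stability for all time of an arbitrary Quintom cycle, and the prevalence of eternal cycles in an interacting Quintom model, are new.

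The bumps in Theorem~1 act like the thin lenses of strong focusing \cite{CS}. Adjusting the jet of a return map by a local change of metric is an idea of Klingenberg and Takens \cite{KT}. Theorem~2 follows Arnold's approach to perpetual adiabatic invariance \cite{Arnold}.

2) \emph{Other Friedmann equations.} The isotropic part of Theorem~1 does not use the form of $\sin^2\theta$. The same proof works for any smooth law $\rho=f(\theta)$ with $3H=f'(\theta)$. The choice $f=\theta^2$ is flat Einstein gravity, so the periodic history of \cite{XCQPZ} also has a stable realization.

3) \emph{Limits.} All results concern the homogeneous effective equations. They do not address inhomogeneous modes, entropy production or the quantum instability of a phantom field. Theorem~1 uses a kinetic coupling and a shift symmetry, and gives no estimate of $\delta$. With shear it controls the volume and the expansion rates, while the ratios of the three scale factors may drift. Theorem~2 gives no numerical threshold for $\ep$, and its regimes are not realistic. In (a) the density stays near $\rho_c$, and in (b) the masses exceed the maximal Hubble rate. Realistic histories are supplied by Theorem~1.

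\begin{thebibliography}{99}
\bibitem{FWZ} B. Feng, X. Wang and X. Zhang, Phys. Lett. B 607 (2005) 35.
\bibitem{DESI} DESI Collaboration, Phys. Rev. D 112 (2025) 083515.
\bibitem{reviews} T. Qiu et al., arXiv:2511.19994; X. Ren et al., arXiv:2606.01360.
\bibitem{LQC} A. Ashtekar, T. Pawlowski and P. Singh, Phys. Rev. D 74 (2006) 084003; P. Singh, K. Vandersloot and G. V. Vereshchagin, Phys. Rev. D 74 (2006) 043510.
\bibitem{XQCZ} H.-H. Xiong, T. Qiu, Y.-F. Cai and X. Zhang, arXiv:0711.4469.
\bibitem{XCQPZ} H.-H. Xiong, Y.-F. Cai, T. Qiu, Y.-S. Piao and X. Zhang, arXiv:0805.0413.
\bibitem{hyst} V. Sahni and A. Toporensky, arXiv:1203.0395; J. L. Dupuy and P. Singh, arXiv:1912.11490.
\bibitem{Moser} J. Moser, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962) 1; \emph{Stable and Random Motions in Dynamical Systems} (Princeton, 1973), Ch. II.
\bibitem{BC} L. Biasco and L. Chierchia, \emph{Explicit estimates on the measure of primary KAM tori}, arXiv:1612.01903.
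\bibitem{AWE} A. Ashtekar and E. Wilson-Ewing, Phys. Rev. D 79 (2009) 083535.
\bibitem{phantom} M. G. Brown, K. Freese and W. H. Kinney, JCAP 03 (2008) 002; L. Baum and P. H. Frampton, Phys. Rev. Lett. 98 (2007) 071301.
\bibitem{Bars} I. Bars, S.-H. Chen and N. Turok, arXiv:1105.3606.
\bibitem{PS} P. Pavlovi\'c and M. Sossich, arXiv:2009.03625.
\bibitem{Graham} P. W. Graham, B. Horn, S. Rajendran and G. Torroba, arXiv:1405.0282.
\bibitem{Maier} R. Maier, I. Dami\~ao Soares and E. V. Tonini, arXiv:1212.3766.
\bibitem{ACKR} A. A. Andrianov, F. Cannata, A. Yu. Kamenshchik and D. Regoli, arXiv:0711.4300.
\bibitem{Nojiri} Y. Ito, S. Nojiri and S. D. Odintsov, arXiv:1111.5389; R. Saitou and S. Nojiri, arXiv:1203.1442.
\bibitem{chiral} J. Socorro et al., arXiv:2210.01186.
\bibitem{DMV} C. Deffayet, S. Mukohyama and A. Vikman, arXiv:2108.06294.
\bibitem{CS} E. D. Courant and H. S. Snyder, Ann. Phys. 3 (1958) 1.
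\bibitem{KT} W. Klingenberg and F. Takens, Math. Ann. 197 (1972) 323.
\bibitem{Arnold} V. I. Arnold, Russian Math. Surveys 18(6) (1963) 85.
\end{thebibliography}

\end{document}
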